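\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}
\newcommand{\eps}{\varepsilon}

\title{Discretized sum-product below dimension two thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inequality $|A+A|+|AA|\ges\delta^{-c}|A|$ for Katz--Tao $(\delta,\sigma)$-sets $A\subset[1,2]$ of measure $\delta^{1-\sigma}$. For $0<\sigma<2/3$ we prove it with
$$
c=\min\Big\{\frac{9\sigma}{32},\ \frac{2+\sigma}{16}\Big\},
$$
which exceeds the exponent $\sigma/4$ of Ren and Wang. We also prove that the optimal exponent $c=(1-\sigma)/2$, known so far for $\sigma\ge 2/3$, is valid for all $\sigma\ge\sigma_0$, where $\sigma_0<2/3$ is an absolute constant.
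\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Volkmann \cite{EV} asked whether a Borel subring of $\R$ can have Hausdorff dimension strictly between $0$ and $1$. Edgar and Miller \cite{EM} and Bourgain \cite{B03} proved that it cannot. Bourgain's solution goes through the discretized sum-product theorem, which had been conjectured by Katz and Tao \cite{KT} and is now a basic tool in the study of projections and Fourier decay \cite{B10}. This paper concerns the exponent in that theorem.

We begin with notation. We write $f\ll g$ for $f\le Cg$, and $f\asymp g$ if $f\ll g\ll f$. The scale $\delta$ tends to zero, $f\les g$ means $f\le\delta^{-o(1)}g$, and $f\approx g$ means $f\les g\les f$. Thus each result below says that the conclusion holds with a loss $\delta^{-\eta}$, provided the hypotheses hold with a loss $\delta^{-\eps}$, where $\eps=\eps(\eta,\sigma)>0$ and $\delta$ is small. Lebesgue measure is denoted by $|\cdot|$. Following \cite{KT}, a $(\delta,\sigma)$-set is a union $A$ of intervals of length $\approx\delta$ such that
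$$
|A\cap B(x,r)|\les\delta(r/\delta)^\sigma\qquad(x\in\R,\ \delta\le r\le1).
$$
For such a set $A\subset[1,2]$ with $|A|=\delta^{1-\sigma}$, the problem is to find the largest $c$ for which
\begin{equation}\label{eq:problem}
|A+A|+|AA|\ges\delta^{-c}|A|.
\end{equation}

Guth, Katz and Zahl \cite{GKZ} obtained every $c<\frac{\sigma(1-\sigma)}{4(7+3\sigma)}$, and Chen \cite{Chen} obtained $c=\frac{(1-\sigma)(2\sigma-1)}{6\sigma+4}$ for $\sigma>1/2$. Both bounds were superseded by combining the argument of Elekes \cite{El} with sharp incidence estimates. In this way Fu and Ren \cite{FR} reached $c=(1-\sigma)/2$ for $\sigma\ge2/3$, and Ren and Wang \cite{RW} reached $c=\sigma/4$ for $\sigma\le2/3$. An example of M\'ath\'e and O'Regan \cite{MO} shows that $c$ cannot exceed $(1-\sigma)/2$.

The later improvements that we know of either change the conclusion or add a hypothesis. The bound of Ren and Wang corresponds to the growth exponent $1+c/\sigma=5/4$. Demeter and O'Regan \cite{DO} obtained $43/34$ for $A+A$ and $A/A$ when $\sigma\le136/265$. Cushman and O'Regan \cite{CO} obtained $29/23$ for $A+A$ and $AA$ when $\sigma\le1/2$. In both results one of the two sets may be large only at some scale coarser than $\delta$, so they do not give \eqref{eq:problem}. Orponen and Shmerkin \cite{OS} obtained $3/2$ for Ahlfors regular sets with $\sigma\le1/2$, and Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} developed that approach further for spread-out configurations. With no regularity assumption, and at the single scale $\delta$, we prove the following.

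\begin{theorem}\label{thm:main}
Let $\sigma\in(0,2/3]$, and let $A\subset[1,2]$ be a $(\delta,\sigma)$-set with $|A|=\delta^{1-\sigma}$. Then
$$
|A+A|\,|AA|\ges\delta^{-2c}|A|^2,\qquad c=\min\Big\{\frac{9\sigma}{32},\ \frac{2+\sigma}{16}\Big\}.
$$
In particular \eqref{eq:problem} holds with this $c$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is an absolute constant $\sigma_0<2/3$ with the following property. If $\sigma\in[\sigma_0,1)$ and $A\subset[1,2]$ is a $(\delta,\sigma)$-set with $|A|=\delta^{1-\sigma}$, then
$$
|A+A|\,|AA|\ges|A|.
$$
In particular \eqref{eq:problem} holds with the optimal exponent $c=(1-\sigma)/2$.
\end{theorem}

The exponent in Theorem \ref{thm:main} is larger than $\sigma/4$ for every $\sigma<2/3$. For $\sigma\le4/7$ the growth exponent is $41/32=1.28125$, compared with $43/34=1.264\ldots$ and $29/23=1.260\ldots$ above.

One would like to take $\sigma_0=1/2$ in Theorem \ref{thm:sharp}. We have not proved this, and our argument gives no numerical value for $\sigma_0$. Such a result would give the sum-product exponent $3/2-o(1)$ for all $N^{-1}$-separated sets of $N$ points in $[1,2]$. For general finite sets of reals the known exponents are only slightly above Solymosi's $4/3$; see \cite{So,Cu}.

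Theorem \ref{thm:main} uses the third energy method of Schoen and Shkredov \cite{SS}, developed further in \cite{RS,Bl,Cu} and adapted to fractal sets in \cite{CO}. The obstacle at a single scale is that the sumset may be concentrated at coarser scales. We avoid it by proving an incidence bound whose hypothesis and conclusion are both $L^3$ estimates, so that it can be applied to its own output. Theorem \ref{thm:sharp} is proved by Fourier analysis, in the spirit of Garaev \cite{Ga} and Chen \cite{Chen}. Its main new ingredient is a power saving over the bilinear bound \cite[Theorem 7]{B10} for a threefold multiplicative convolution.

\section{Preliminaries}

Put $e(x)=e^{2\pi ix}$ and $\widehat\nu(\xi)=\int e(-x\xi)\,d\nu(x)$. We identify a density with the measure it defines, and write $\check\nu$ for the image of $\nu$ under $x\mapsto-x$. For dyadic $r\le1$ let
$$
S_r(\nu)=\sum_I\nu(I)^3,
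$$
where $I$ runs over the dyadic intervals of length $r$. This quantity increases with $r$. It changes by a bounded factor if the mass of $\nu$ is moved by distances $O(r)$.

Let $\nu$ be a probability measure, let $R\ge1$ be dyadic, and let $J$ be an interval with $|J|\ll R$. Majorizing $\mathbf 1_J$ by a function whose Fourier transform is $O(R)$ and supported in $[-1/R,1/R]$, we get
\begin{equation}\label{eq:L2}
\int_J|\widehat\nu|^2\ll R\sum_{|I|=1/R}\nu(I)^2\le R\,S_{1/R}(\nu)^{1/2}.
\end{equation}
If $\varphi$ is a fixed bounded function of rapid decay and $\varphi_R(x)=R\varphi(Rx)$, then Young's inequality for sequences gives
\begin{equation}\label{eq:L3}
\|\nu*\varphi_R\|_3^3\ll R^2S_{1/R}(\nu).
\end{equation}

A \emph{Katz--Tao $(\rho,t)$-set} is a $\rho$-separated set having $O((r/\rho)^t)$ points in every ball of radius $r\ge\rho$. A line is regarded as the point given by its slope and intercept. The next lemma is the usual discrete form of Frostman's lemma.

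\begin{lemma}\label{lem:Frostman}
Let $\rho\le1$ be dyadic. Let $m$ be a measure on a bounded set $E\subset\R^d$, with $m(B(x,r))\le Kr^t$ for all $x$ and all $r\in[\rho,1]$. Then $E$ contains a Katz--Tao $(\rho,t)$-set with $\gg m(E)/(K\rho^t)$ points.
\end{lemma}

\begin{proof}
Take a maximal set $P\subset E$ with at most $(r/\rho)^t$ points in each dyadic cube of side $r\in[\rho,1]$. Every point of $E$ lies in such a cube $Q$ with $\#(P\cap Q)\ge\frac12(r/\rho)^t$, and then $m(Q)\ll K\rho^t\#(P\cap Q)$. Sum over the maximal cubes of this kind, and pass to a $\rho$-separated subset of $P$ of comparable size.
\end{proof}

We use two deep results. The first is the two-ends Furstenberg estimate of Wang and Wu \cite[Theorem 1.5]{WW}, which builds on \cite{RW}. We take $\eps_1=\eps$ and $\eps_2=\eps^2$ in their statement, and note that $s\le\min\{t,2-t\}$ below.

\begin{lemma}\label{lem:WW}
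Let $0<s\le t\le2-s$ and $0<\eps<1$. Let $\mathcal L$ be a Katz--Tao $(\rho,t)$-set of lines. Suppose that each $\ell\in\mathcal L$ contains a Katz--Tao $(\rho,s)$-set $Y(\ell)\subset[0,1]^2$ with $\#Y(\ell)\ge N$ and
$$
\#(Y(\ell)\cap B(x,r))\ll r^\eps\,\#Y(\ell)\qquad(x\in\R^2,\ r\ge\rho).
$$
Then $\bigcup_\ell Y(\ell)$ meets $\gg_\eps\rho^{2\eps+t/2}N^{3/2}\,\#\mathcal L$ dyadic $\rho$-squares.
\end{lemma}

The second is the main theorem of Orponen, de Saxc\'e and Shmerkin \cite{OSS}, which sharpens a theorem of Bourgain \cite{B10}. We need it for eight measures, with all energy exponents equal to $1/7$.

\begin{lemma}\label{lem:OSS}
There is $\tau_0>0$ such that the following holds for large $|\zeta|$. If $\pi_1,\dots,\pi_8$ are probability measures on $[-1,1]$ with $\pi_i(B(x,r))\ll r^{1/6}$ for all $x$ and all $r\ge1/|\zeta|$, then
$$
\Big|\int e(\zeta x_1\cdots x_8)\,d\pi_1(x_1)\cdots d\pi_8(x_8)\Big|\le|\zeta|^{-\tau_0}.
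$$
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}

From now on $A\subset[1,2]$ is a $(\delta,\sigma)$-set with $|A|\approx\delta^{1-\sigma}$, and we may assume that $\delta$ is dyadic. We fix
$$
0<s\le\min\{\sigma,2/3\}.
$$
For $B\subset A$ let $\alpha_B$ be the restriction of $|A|^{-1}dx$ to $B$, and let $\beta_B$ be the image of $\alpha_B$ under $\log$. Both measures give mass $\les|I|^s$ to every interval $I$.

Our first lemma is an incidence bound for the configuration of Elekes. The idea of combining Lemma \ref{lem:WW} with a non-concentration condition on rectangles is due to Demeter and O'Regan \cite{DO}.

\begin{lemma}\label{lem:inc}
Let $s\le t\le2-s$, and let $\rho\in[\delta,1]$ be dyadic. Let $\nu_1,\nu_2$ be measures on $[-2,2]$ of mass at most $1$ such that
\begin{equation}\label{eq:hyp}
S_r(\nu_1)S_r(\nu_2)\les r^{2t}\qquad\text{for dyadic }r\in[\rho,1].
\end{equation}
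If $P$ is a union of $n$ dyadic $\rho$-squares, then
$$
(\alpha_A\times\nu_1\times\nu_2)\{(x,u,v):(x+u,\log x+v)\in P\}\les\big(\rho^{(t+3s)/2}n\big)^{2/3}.
$$
\end{lemma}

\begin{proof}
We may assume that $n\ge1$ and $\rho\le2^{-10}$. Put $m=\nu_1\times\nu_2$, and let $X(u,v)$ be the set of $x\in A$ with $(x+u,\log x+v)\in P$. Pairs with $\alpha_A(X(u,v))\le\delta^{10}$ are negligible. By dyadic pigeonholing it is therefore enough to consider a set $E$ with $m(E)=\omega>0$ on which $\alpha_A(X(u,v))\ge\lambda$, and to prove
\begin{equation}\label{eq:goal}
n\ges(\lambda\omega)^{3/2}\rho^{-(t+3s)/2}.
\end{equation}
The points $(x+u,e^vx)$ with $x\in X(u,v)$ lie on the line
$$
\ell_{u,v}=\{(y,z):z=e^v(y-u)\}.
$$
All these points lie in the image of $P$ under $(y,z)\mapsto(y,e^z)$, so together they meet $O(n)$ dyadic $\rho$-squares.

\emph{Step 1: squares.} Call a dyadic square $Q$ of side $r\in[\rho,1]$ heavy if $m(Q)>Mr^t$. By \eqref{eq:hyp}, the union of the heavy squares has $m$-measure at most
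$$
\sum_r(Mr^t)^{-2}S_r(\nu_1)S_r(\nu_2)\les M^{-2}.
$$
For a suitable $M\approx\omega^{-1/2}$ this is at most $\omega/2$. We remove the heavy squares from $E$.

\emph{Step 2: rectangles.} Let $\rho\le r'\le r\le1$ be dyadic, and let $(y_0,z_0)$ be a point with $z_0\asymp1$. Let $E'\subset E$ consist of pairs whose lines pass within $O(r')$ of this point and have slopes in an interval of length $O(r)$. We claim that
\begin{equation}\label{eq:rect}
m(E')\ll M(rr')^{t/2}.
\end{equation}
Indeed, $E'$ lies within $O(r')$ of an arc of length $O(r)$ of the curve $u=y_0-z_0e^{-v}$, whose slope is $\asymp1$. So $E'$ meets $O(1)$ dyadic $r$-squares. Let $I\times J$ be one of them, and let $I_j\times J_j$ be its dyadic $r'$-subsquares that meet $E'$. Each interval occurs $O(1)$ times among the $I_j$, and likewise among the $J_j$. None of these squares is heavy, so the Cauchy--Schwarz inequality gives
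\begin{align*}
\sum_j\nu_1(I_j)\nu_2(J_j)&\le(Mr'^{\,t})^{1/2}\sum_j\nu_1(I_j)^{1/2}\nu_2(J_j)^{1/2}\\
&\ll(Mr'^{\,t})^{1/2}m(I\times J)^{1/2}\le M(rr')^{t/2}.
\end{align*}

\emph{Step 3: two ends.} Fix $\eps>0$ and $(u,v)\in E$. Lemma \ref{lem:Frostman}, applied to $X(u,v)$, provides a Katz--Tao $(\rho,s)$-set $Y\subset\ell_{u,v}$ consisting of $\ges\lambda\rho^{-s}$ of the points above. Among the dyadic squares $Q$ of side $\Delta\in[\rho,2^{-10}]$ choose one that maximizes $\Delta^{-\eps}\#(Y\cap Q)$. Then
$$
\#(Y\cap Q)\ges\delta^\eps\lambda\rho^{-s},
$$
and a ball of radius $r\Delta\ge\rho$ contains $\ll r^\eps\#(Y\cap Q)$ points of $Y\cap Q$. Let $E_Q$ be the set of pairs for which $Q$ was chosen. For some value of $\Delta$, which we now fix, the squares of side $\Delta$ satisfy $\sum_Qm(E_Q)\ges\omega$.

Rescale such a square $Q$ to $[0,1]^2$, and put $\rho'=\rho/\Delta$. Apply \eqref{eq:rect} with $r'=r\Delta$, at a point within $8\Delta$ of $Q$. It shows that the pairs in $E_Q$ whose rescaled lines lie in a given ball of radius $r\in[\rho',1]$ have measure $\ll M\Delta^{t/2}r^t$. By Lemma \ref{lem:Frostman}, the rescaled lines contain a Katz--Tao $(\rho',t)$-set of size
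$$
\gg\frac{m(E_Q)}{M\Delta^{t/2}\rho'^{\,t}}.
$$
By Lemma \ref{lem:WW}, our points meet
$$
\ges\delta^{4\eps}\rho'^{\,t/2}(\lambda\rho^{-s})^{3/2}\frac{m(E_Q)}{M\Delta^{t/2}\rho'^{\,t}}=\delta^{4\eps}\lambda^{3/2}\rho^{-(t+3s)/2}\frac{m(E_Q)}{M}
$$
dyadic $\rho$-squares inside $Q$. Sum over $Q$ and recall that $M\approx\omega^{-1/2}$. Since $\eps$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

Next we separate the additive and multiplicative parts. This is a variant of the energy decompositions of Balog and Wooley \cite{BW} and Shakan \cite{Sh}. Write $L=\log(1/\delta)$.

\begin{lemma}\label{lem:sep}
Under the hypotheses of Lemma \ref{lem:inc}, every measurable $B\subset A$ has a subset $B'$ with $|B'|\ge L^{-O(\log L)}|B|$ and
$$
S_\rho(\alpha_{B'}*\nu_1)\,S_\rho(\beta_{B'}*\nu_2)\les\rho^{t+3s}.
$$
\end{lemma}

\begin{proof}
Put $\Pi(B)=S_\rho(\alpha_B*\nu_1)S_\rho(\beta_B*\nu_2)\le1$ and $\Pi_0=\rho^{t+3s}\ge\delta^4$. We may assume that $\Pi(B)\ge\Pi_0$. On each dyadic $\rho$-interval $I$ let $f=(\alpha_B*\nu_1)(I)^2$ and $g=(\beta_B*\nu_2)(I)^2$, and define
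$$
F(x)=\int f(x+u)\,d\nu_1(u),\qquad G(x)=\int g(\log x+v)\,d\nu_2(v).
$$
The set where $f\asymp a$ consists of $\ll a^{-3/2}S_\rho(\alpha_B*\nu_1)$ intervals, and similarly for $g$. Applying Lemma \ref{lem:inc} to products of such level sets, and discarding values below $\delta^{10}$, we get
$$
\int FG\,d\alpha_A\les\Pi_0^{1/3}\Pi(B)^{2/3}.
$$
Choose $B_1\subset B$ with $|B_1|\gg L^{-2}|B|$ on which each of $F$ and $G$ is either at most $\delta^{10}$ or constant up to a factor of $2$. Since $\alpha_{B_1}\le\alpha_B$, we have $S_\rho(\alpha_{B_1}*\nu_1)\le\int F\,d\alpha_{B_1}$, and similarly for $G$. Therefore
$$
\Pi(B_1)\le\int F\,d\alpha_{B_1}\int G\,d\alpha_{B_1}\ll\delta^{10}+\int FG\,d\alpha_A.
$$
Thus $\Pi(B_1)/\Pi_0\le K(\Pi(B)/\Pi_0)^{2/3}$, where $1\le K\les1$ does not depend on $B$. Repeat this $k=\lceil\log L\rceil$ times, stopping earlier if $\Pi$ falls below $\Pi_0$. The final set $B'$ satisfies $\Pi(B')/\Pi_0\le K^3\delta^{-4(2/3)^k}\les1$.
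\end{proof}

Two rounds of Lemma \ref{lem:sep} produce the measure used in both theorems.

\begin{lemma}\label{lem:reg}
Let $t=\min\{5s/2,\,2-s\}$. There is a probability density $\mu_1\les|A|^{-1}$, supported in $A+[-\delta,\delta]$, with the following properties. Let $\mu_2$ be its image under $\log$, and put $h_i=\mu_i*\check\mu_i$. Then $\mu_i(I)\les|I|^s$ for all intervals $I$, and
\begin{align}
S_r(h_1)S_r(h_2)&\les r^{5s}\qquad\text{for all dyadic }r\le1,\label{eq:all}\\
\|h_1\|_3^3\,\|h_2\|_3^3&\les\delta^{5s-4},\label{eq:two}\\
\|\mu_1*h_1\|_3^3\,\|\mu_2*h_2\|_3^3&\les\delta^{t+3s-4}.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
The measures $\check\alpha_A$ and $\check\beta_A$ satisfy \eqref{eq:hyp} with exponent $2s$ in place of $t$, and $2s\le2-s$. Apply Lemma \ref{lem:sep} successively at the $O(\sqrt L)$ scales $\rho=2^{-j\lceil\sqrt L\rceil}\in[\delta,1]$. Its conclusion passes to subsets, consecutive scales have ratio $\approx1$, and $S_r$ increases with $r$. We thus obtain $B_0\subset A$ with $|B_0|\ges|A|$ and
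$$
S_r(\alpha_{B_0}*\check\alpha_{B_0})\,S_r(\beta_{B_0}*\check\beta_{B_0})\les r^{5s}\qquad(\delta\le r\le1).
$$
This is \eqref{eq:hyp} for $\nu_1=\alpha_{B_0}*\check\alpha_{B_0}$ and $\nu_2=\beta_{B_0}*\check\beta_{B_0}$, because $2t\le5s$. One more application of Lemma \ref{lem:sep}, with $\rho=\delta$, gives $B\subset B_0$ with $|B|\ges|A|$ and
$$
S_\delta(\alpha_B*\alpha_B*\check\alpha_B)\,S_\delta(\beta_B*\beta_B*\check\beta_B)\les\delta^{t+3s}.
$$

Let $\mu_1$ be the multiple of $\alpha_B*\mathbf 1_{[-\delta,\delta]}$ of mass one. Put $\chi=\delta^{-1}\mathbf 1_{[-2\delta,2\delta]}$. Then $\mu_1\les\alpha_B*\chi$ and $\mu_2\les\beta_B*\chi$ pointwise. This gives the bound on $\mu_i(I)$, and \eqref{eq:all} for $r\ge\delta$. Together with \eqref{eq:L3} it also gives \eqref{eq:two} and \eqref{eq:three}. Finally, \eqref{eq:all} for $r<\delta$ follows from \eqref{eq:two}, since $S_r(h_i)\le r^2\|h_i\|_3^3$ and $5s<4$.
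\end{proof}

Let $D_i$ be the measure of $\operatorname{supp}\mu_i+\operatorname{supp}\mu_i$. The sets $A+A$ and $AA$ are unions of intervals of length $\ges\delta$, so
\begin{equation}\label{eq:D}
D_1\les|A+A|,\qquad D_2\les|AA|.
\end{equation}
The last lemma of this section is purely additive. It is a form of the third energy argument of \cite{SS,RS}, arranged so that only the norms in Lemma \ref{lem:reg} appear.

\begin{lemma}\label{lem:add}
Let $\mu$ be a bounded probability density with compact support. Put $h=\mu*\check\mu$ and $D=|\operatorname{supp}\mu+\operatorname{supp}\mu|$. Then $\mu*h\ge1/(200D)$ on a set of $\mu$-measure at least $0.98$, and
$$
D^8\,\|h\|_3^9\,\|\mu*h\|_3^3\gg1.
$$
\end{lemma}

\begin{proof}
Let $g=\mu*\mu$ and $U=\{g\ge1/(100D)\}$, so that $\int_Ug\ge0.99$. By Markov's inequality the set $X=\{x:\mu(U-x)\ge1/2\}$ has $\mu(X)\ge0.98$. For $x\in X$ we have
$$
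\mu*h(x)=\int g(x+y)\,d\mu(y)\ge\frac1{200D},
$$
which is the first claim.

Let $\mu_x$ be the restriction of $\mu$ to $U-x$, and put
$$
T=\int\!\!\iint h(y-z)\,d\mu_x(y)\,d\mu_x(z)\,d\mu(x)=\int\|\mu*\mu_x\|_2^2\,d\mu(x).
$$
For $x\in X$ the function $\mu*\mu_x$ has integral at least $1/2$ and lives on a set of measure $D$. Hence $T\gg1/D$. On the other hand, substituting $p=x+y$ and $q=x+z$ gives
$$
T=\iint_{U\times U}h(p-q)\,C(p,q)\,dp\,dq,
$$
where $C(p,q)=\int\mu(x)\mu(p-x)\mu(q-x)\,dx$. We have
$$
\iint C^2=\iint\mu(x)\mu(x')h(x-x')^2\,dx\,dx'=\|h\|_3^3.
$$
Using the Cauchy--Schwarz inequality, the bound $\mathbf 1_U\le100Dg$, and the identity $g*\check g=h*h$, we obtain
$$
T^2\ll D^2\|h\|_3^3\int(h*h)\,h^2=D^2\|h\|_3^3\int(\mu*h)(\mu*h^2).
$$
Now $\mu*h^2\le(\mu*h)^{1/2}(\mu*h^3)^{1/2}$ pointwise. So the last integral is at most
$$
\Big(\int(\mu*h)^3\Big)^{1/2}\Big(\int\mu*h^3\Big)^{1/2}=\|\mu*h\|_3^{3/2}\|h\|_3^{3/2}.
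$$
Thus $D^{-4}\ll\|h\|_3^{9/2}\|\mu*h\|_3^{3/2}$, as required.
\end{proof}

We can now prove Theorem \ref{thm:main}. Take $s=\sigma$, apply Lemma \ref{lem:add} to $\mu_1$ and to $\mu_2$, and multiply the two inequalities. By \eqref{eq:two}, \eqref{eq:three} and \eqref{eq:D},
$$
\big(|A+A|\,|AA|\big)^8\ges\delta^{-3(5\sigma-4)-(t+3\sigma-4)}=\delta^{-(2\sigma+t)}|A|^{16}.
$$
This is the theorem with $c=(2\sigma+t)/16$, where $t=\min\{5\sigma/2,\,2-\sigma\}$.

\section{Proof of Theorem \ref{thm:sharp}}

Let $\phi(\eta)=\eta\log\eta-\eta$. Fix a smooth function $\psi\ge0$, compactly supported in $(0,\infty)$, with $\psi(u)=u^{-1/2}$ on $[1/3,10]$. For a probability measure $\nu$ on $[-1,1]$ and dyadic $R\ge1$, define
$$
\Omega(\theta)=\int\widehat\nu(\eta)\,|\widehat\nu(\eta)|^2\,\psi(\eta/R)\,e\big(\phi(\eta)-\theta\eta\big)\,d\eta.
$$
We need two estimates for $\Omega$. The first comes from the duality argument of Hal\'asz and Montgomery.

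\begin{lemma}\label{lem:L6}
If $W=R^2S_{1/R}(\nu*\check\nu)$, then $\|\Omega\|_6\ll W^{5/12}$.
\end{lemma}

\begin{proof}
For a Schwartz function $k$, the Cauchy--Schwarz inequality gives
$$
\Big|\int\Omega k\Big|^2\le\int|\widehat\nu|^4\psi(\eta/R)\,d\eta\cdot\int|\widehat\nu|^2|\widehat k|^2\psi(\eta/R)\,d\eta.
$$
The first factor is $\ll W^{1/2}$, by \eqref{eq:L2} applied to $\nu*\check\nu$. The second equals $\langle\nu*\check\nu*\varphi_R*k,\,k\rangle$, where $\widehat\varphi=\psi$. By Young's inequality and \eqref{eq:L3}, it is $\ll W^{1/3}\|k\|_{6/5}^2$. The claim follows by duality.
\end{proof}

If $\nu$ has dimension $2/3$, then \eqref{eq:L2} gives $|\Omega|\ll R^{1/3}$. The second estimate saves a power of $R$. Its proof follows van der Corput's differencing method and ends with Lemma \ref{lem:OSS}.

\begin{lemma}\label{lem:saving}
There is $\tau\in(0,1/2)$ such that the following holds for all large $R$. If $\nu(I)\le R^\tau|I|^{2/3}$ for all intervals $I$ with $|I|\ge1/R$, then $|\Omega(\theta)|\le R^{1/3-\tau}$ for every $\theta$.
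\end{lemma}

\begin{proof}
In this proof only, $\les$ allows a factor $R^{o(1)}$. Put $V=R^{1/3}$. If the lemma fails, then along some sequence $R\to\infty$ there are $\nu$ and $\theta$ with $\nu(I)\les|I|^{2/3}$ for $|I|\ge1/R$ and $|\Omega(\theta)|\ges V$. Define
$$
f(\eta)=|\widehat\nu(\eta)|^2\,\psi(\eta/R)\,e\big(\phi(\eta)-\theta\eta\big).
$$
This function is supported where $\eta\asymp R$. By \eqref{eq:L2},
\begin{equation}\label{eq:fJ}
\|f\|_1\les V,\qquad\int_J|f|\les|J|^{1/3}\quad\text{for intervals }J\text{ with }|J|\ge1.
\end{equation}

\emph{Step 1: $\widehat f$ is large on a large set.} We have $\Omega(\theta)=\int\widehat f\,d\nu$ and $|\widehat f|\les V$. Hence $|\widehat f|\ges V$ on a set of $\nu$-measure $\ges1$. This set contains $\ges R^{2/3}$ points that are $1/R$-separated. The derivative of $\widehat f$ is $\les RV$, so there is a bounded set $\Theta$ with
\begin{equation}\label{eq:Theta}
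|\Theta|\ges1/V,\qquad|\widehat f|\ges V\ \text{ on }\Theta.
\end{equation}

\emph{Step 2: short pieces of $f$.} Fix $a\in(0,1/100)$. We claim that, after shrinking $\Theta$ while keeping \eqref{eq:Theta}, there are a number $H\in[R^{1-13a},R^{1-a}]$ and a complex measure $\kappa$ on $[0,H]$, of total variation $1$, such that
\begin{equation}\label{eq:kappa}
|\widehat\kappa|\ges1\ \text{ on }\Theta,\qquad|\kappa|(I)\ll(|I|/H)^{1/6}\quad\text{for intervals with }|I|\ge1.
\end{equation}

Among the dyadic intervals $J$ with $1\le|J|\le R^{1-a}$, choose one that maximizes $(R/|J|)^{1/6}\int_J|f|$. Remove the part of $f$ on $J$, and call it $f_J$. Repeat with the remainder as long as its $L^1$ norm exceeds $R^{-a}V$.

At each stage some interval of length $\asymp R^{1-a}$ carries mass $\gg R^{-2a}V$, so the maximum is $\gg R^{-2a}V$. By \eqref{eq:fJ} the maximum is also $\les(|J|/R)^{1/6}V$. Thus $|J|\ge R^{1-13a}$ for large $R$. Maximality also gives $\int_I|f_J|\ll(|I|/|J|)^{1/6}\|f_J\|_1$ for $|I|\ge1$.

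The final remainder contributes at most $R^{-a}V$ to $|\widehat f|$. Therefore
$$
\sum_J\int_\Theta|\widehat{f_J}|\ges V|\Theta|\ges|\Theta|\sum_J\|f_J\|_1.
$$
So some $J$ satisfies $|\widehat{f_J}|\ges\|f_J\|_1$ on a subset of $\Theta$ of measure $\ges|\Theta|$. Take $H=|J|$, and let $\kappa$ be a translate of $f_J/\|f_J\|_1$. This proves the claim.

Apply the claim with $a=10^{-3}$ to get $\kappa$ and $H=R^{1-x}$. Then apply it with $a=10^{-5}$ to get $\kappa'$ and $H'=R^{1-x'}$. Since $10^{-3}\le x\le0.013$ and $10^{-5}\le x'\le1.3\cdot10^{-4}$, there is an even integer $n$ with $0<n-8\le10^5$ and
\begin{equation}\label{eq:b}
b:=1-8x-(n-8)x'\in[2\cdot10^{-4},\,5\cdot10^{-4}].
\end{equation}

\emph{Step 3: a multilinear oscillatory integral.} By \eqref{eq:Theta} and \eqref{eq:kappa},
$$
\int|\widehat f|^2\,|\widehat\kappa|^8\,|\widehat{\kappa'}|^{n-8}\ges V.
$$
By Plancherel's theorem the left side equals $\langle f*\kappa_1*\cdots*\kappa_n,f\rangle$. Here $\kappa_i$ is $\kappa$ or its conjugate reflection for $i\le8$, and is $\kappa'$ or its conjugate reflection for $i>8$. Since $\|f\|_1\les V$, there is $\eta_0\asymp R$ with
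$$
\Big|\int f(\eta_0-u_1-\cdots-u_n)\,d\kappa_1(u_1)\cdots d\kappa_n(u_n)\Big|\ges1.
$$
In this integral the factor $\psi$ equals $\psi(\eta_0/R)+O(R^{-x'})$. The factor $|\widehat\nu(\eta)|^2$ is the average of $e(-y\eta)$ with respect to the probability measure $\nu*\check\nu$. Fixing a suitable $y$, and writing $\pi_i=|\kappa_i|$, we find functions $w_i$ with $|w_i|\le1$ and
$$
\Big|\int e\big(\phi(\eta_0-u_1-\cdots-u_n)\big)\prod_{i=1}^nw_i(u_i)\,d\pi_i(u_i)\Big|\ges1.
$$
One application of the Cauchy--Schwarz inequality in each variable removes the $w_i$. It leaves
\begin{equation}\label{eq:box}
\Big|\int e\big(\Phi(u,u')\big)\prod_{i=1}^nd\pi_i(u_i)\,d\pi_i(u_i')\Big|\ges1,
\end{equation}
where $\Phi$ is the $n$-fold mixed difference of the phase. Explicitly,
$$
\Phi(u,u')=\pm\prod_{i=1}^n(u_i-u_i')\int_{[0,1]^n}\phi^{(n)}\Big(\eta_0-\sum_{i=1}^n\big(u_i'+z_i(u_i-u_i')\big)\Big)dz.
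$$

\emph{Step 4: reduction to a product phase.} Put $\eps=10^{-9}$. By \eqref{eq:kappa}, outside a set of measure $O(R^{-\eps/6})$ we have $|u_i-u_i'|\ge R^{-\eps}H'$ for all $i>8$. Fix such values of these variables, and also fix $u_1',\dots,u_8'$.

Since $\phi^{(n)}(\eta)=(n-2)!\,\eta^{1-n}$, the integral in $\Phi$ is $\asymp R^{1-n}$. It changes by a factor $1+O(R^{-x})$ as $u_1,\dots,u_8$ vary. Consequently, by \eqref{eq:b},
$$
\Phi=\zeta\prod_{i=1}^8\frac{u_i-u_i'}{H}+O(R^{b-x}),\qquad R^{10^{-4}}\ll|\zeta|\ll R^b,
$$
where $\zeta$ depends only on the fixed variables. Note that $b-x\le-5\cdot10^{-4}$ and $|\zeta|\le H$. By \eqref{eq:kappa}, the distributions of the eight variables $(u_i-u_i')/H$ satisfy the hypothesis of Lemma \ref{lem:OSS}. So the integral over $u_1,\dots,u_8$ is $O(|\zeta|^{-\tau_0}+R^{b-x})$. The left side of \eqref{eq:box} is therefore bounded by a fixed negative power of $R$, which is a contradiction.
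\end{proof}

We finish with the proof of Theorem \ref{thm:sharp}. Let $\tau$ be as in Lemma \ref{lem:saving}, and set
$$
\sigma_0=s=\frac23-\frac\tau8.
$$
Suppose $\sigma\ge\sigma_0$, and take $\mu_i$ and $h_i$ from Lemma \ref{lem:reg}. Define
$$
G(x)=\mu_1*h_1(x),\qquad F(x)=x^{-1}\,\mu_2*h_2(\log x).
$$
These are the densities of $X+Y-Z$ and $XY/Z$, where $X,Y,Z$ are independent with law $\mu_1$. By the first part of Lemma \ref{lem:add} and \eqref{eq:D}, we have $FG\ges(|A+A|\,|AA|)^{-1}$ on a set of $\mu_1$-measure at least $0.96$. This set has Lebesgue measure $\ges|A|$, because $\mu_1\les|A|^{-1}$. Hence, by Plancherel's theorem,
\begin{equation}\label{eq:lower}
\frac{|A|}{|A+A|\,|AA|}\les\int FG\ll1+\sum_R\mathcal I(R),
\end{equation}
where $R\ge1$ is dyadic and
$$
\mathcal I(R)=\int_R^{2R}|\widehat{\mu_1}(\xi)|^3\,|\widehat F(\xi)|\,d\xi.
$$

Let $\xi\in[R,2R]$ and $e^y\in[1/3,5]$. Stationary phase, with critical point $\eta=\xi e^y$, gives
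$$
R^{-1/2}\int\psi(\eta/R)\,e\big(\phi(\eta)-\eta\log\xi-\eta y\big)\,d\eta=e(1/8)\,e(-\xi e^y)+O(R^{-1}).
$$
Integrating in $y$ against $\mu_2*h_2$, we obtain
\begin{equation}\label{eq:Mellin}
|\widehat F(\xi)|\le R^{-1/2}|\Omega(\log\xi)|+O(R^{-1}),
\end{equation}
where $\Omega$ is formed with $\nu=\mu_2$.

Put $W_i=R^2S_{1/R}(h_i)$. Then $W_i\gg1$, and \eqref{eq:all} and \eqref{eq:L2} give
\begin{equation}\label{eq:W}
W_1W_2\les R^{4-5s},\qquad\int_R^{2R}|\widehat{\mu_1}|^2\les R^{1-s},\qquad\int_R^{2R}|\widehat{\mu_1}|^4\ll W_1^{1/2}.
\end{equation}
We bound $\mathcal I(R)$ in two ways, one effective when $W_1$ is large and the other when it is small.

First, \eqref{eq:Mellin} and Lemma \ref{lem:L6} show that $\|\widehat F\|_{L^6[R,2R]}\ll R^{-1/3}W_2^{5/12}$. H\"older's inequality and \eqref{eq:W} then yield
\begin{equation}\label{eq:first}
\begin{split}
\mathcal I(R)&\le\Big(\int_R^{2R}|\widehat{\mu_1}|^2\Big)^{1/6}\Big(\int_R^{2R}|\widehat{\mu_1}|^4\Big)^{2/3}\|\widehat F\|_{L^6[R,2R]}\\
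&\les R^{(1-s)/6-1/3}\,W_1^{1/3}W_2^{5/12}\\
&\les R^{(6-9s)/4}\,W_1^{-1/12}=R^{9\tau/32}\,W_1^{-1/12}.
\end{split}
\end{equation}

Second, for $|I|\ge1/R$ we have $\mu_2(I)\les|I|^s\le R^{\tau/8}|I|^{2/3}$. So Lemma \ref{lem:saving} applies once $R$ exceeds some $R_0\les1$. For such $R$, \eqref{eq:Mellin} gives $|\widehat F(\xi)|\ll R^{-1/6-\tau}$. By the Cauchy--Schwarz inequality and \eqref{eq:W},
\begin{equation}\label{eq:second}
\mathcal I(R)\les R^{(1-s)/2}\,W_1^{1/4}\,R^{-1/6-\tau}=R^{-15\tau/16}\,W_1^{1/4}.
\end{equation}

Multiplying the cube of \eqref{eq:first} by \eqref{eq:second} eliminates $W_1$ and gives
$$
\mathcal I(R)^4\les R^{-3\tau/32}\qquad(R>R_0).
$$
For $R\le R_0$ we use the trivial bound $\mathcal I(R)\le R$. It follows that $\sum_R\mathcal I(R)\les1$, and \eqref{eq:lower} completes the proof.

\end{document}
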